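\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\vp}{\varphi}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\ubeta}{\ub_\beta}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\spn}{span}

\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}

\title{A short computation of the critical exponent of infinite words
associated with non-simple Parry numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short self-contained proof of the formulas of
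Balkov\'a, Klouda, and Pelantov\'a for the critical exponent and the ultimate
critical exponent of the infinite word $\ubeta$ associated with a non-simple
Parry number $\beta$. We desubstitute one period of a repetition as many times
as possible and then estimate how far the repetition reaches on either side.
Neither return words nor a list of bispecial factors are needed. The argument
applies to every non-simple Parry number $\beta>3$, so it also removes the
divisibility condition that the original theorem imposes when $3<\beta<4$.
\end{abstract}

\section{Introduction}

This paper deals with repetitions in the infinite word $\ubeta$ that records
the distances between neighboring $\beta$-integers, where $\beta$ is a
non-simple Parry number. We work with $\ubeta$ as the fixed point of a
substitution. Our goal is to derive its critical exponent and its ultimate
critical exponent, both defined in~\eqref{eq:E}, directly from the shape of
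this substitution.

Interest in these quantities comes partly from physics: $\beta$-integers serve
as a model of quasicrystals~\cite{Burdik}, and repetitions in a potential give
information on the spectrum of the corresponding Schr\"odinger
operator~\cite{Damanik}. In combinatorics, the subject goes back to
Thue~\cite{Thue}. Mignosi and Pirillo~\cite{MP} determined the critical
exponent of the Fibonacci word. Carpi and de Luca~\cite{CL} and Damanik and
Lenz~\cite{DL} did so for all Sturmian words. Krieger~\cite{Krieger} treated
fixed points of non-erasing morphisms by arranging maximal powers into
sequences in which each term is obtained from the image of the preceding one.

For $\ubeta$, Balkov\'a, Klouda, and Pelantov\'a solved the quadratic case
in~\cite{BKP09}. In~\cite{BKP} they proved general formulas under the
assumption that $\lfloor\beta\rfloor\geq4$, or that $\lfloor\beta\rfloor=3$
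and a divisibility condition holds. Their proof generates all bispecial
factors, drawing on~\cite{KP}, sorts the return words of certain factors
$z^{(n)}$ into three types, and uses them to find the shortest periods. The
method of bispecial factors and return words has since been put in a general
form~\cite{Klouda,DDP}. Dvo\v{r}\'akov\'a and Moravcov\'a~\cite{DM} recently
applied it to simple Parry numbers; they quote the theorem of~\cite{BKP} with
its original assumptions. We know of no other proof of that theorem.

Here we prove the formulas for all $\lfloor\beta\rfloor\geq3$. The principle
of tracing a repetition back through the substitution is not new; it underlies
\cite{Krieger,BKP,Klouda}. The words $z^{(n)}$ and the extremal repetitions are
due to~\cite{BKP}. The simplification comes from following a single
\emph{occurrence} of a period, which need not be the shortest period. When no
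further desubstitution is possible, we only ask whether this occurrence
consists of zeros, and each answer leads to one estimate. All the combinatorial
lemmas we use are proved below.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:windows} contains
the desubstitution argument, and Section~\ref{sec:common} describes how the
substitution creates common prefixes and suffixes. We formulate the theorem in
Section~\ref{sec:main} and prove it in Sections~\ref{sec:proof}
and~\ref{sec:ultimate}. The closing comments compare the proof with that
of~\cite{BKP}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Combinatorics on words}

We write $\N=\{0,1,2,\ldots\}$, $\e$ for the empty word, and $|w|$ for the
length of a word $w$. The longest common prefix and the longest common suffix
of two words are denoted by $\lcp$ and $\lcs$. The \emph{factors} of an
infinite word $\ub=u_0u_1\cdots$ are the words $\ub[i,j)=u_i\cdots u_{j-1}$,
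and $\ub[i,\infty)$ stands for $u_iu_{i+1}\cdots$. A letter $a$ is a \emph{left
extension} of $w$ if $aw$ is a factor.

The \emph{index} of a nonempty factor $w$ is the supremum of $|v|/|w|$ over all
factors $v$ that are prefixes of $w^\omega=www\cdots$. Let $\ind_q(\ub)$ be the
largest index of a factor of length $q$. The \emph{critical exponent} and the
\emph{ultimate critical exponent} are
\begin{equation}\label{eq:E}
  \E(\ub)=\sup_{q\geq1}\ind_q(\ub)
  \qquad\text{and}\qquad
  \E^*(\ub)=\limsup_{q\to\infty}\ind_q(\ub).
\end{equation}

\subsection{$\beta$-integers}

Let $\beta>1$ and let $\mathrm{d}_\beta(1)=t_1t_2\cdots$ be the R\'enyi
expansion of unity~\cite{Renyi}. Thus $t_1=\lfloor\beta\rfloor$,
$\sum_{i\geq1}t_i\beta^{-i}=1$, and the \emph{Parry condition}~\cite{Parry}
holds: in the lexicographic order,
$$
  t_it_{i+1}\cdots\prec t_1t_2\cdots\qquad\text{for all } i\geq2.
$$
From now on $\beta$ is a \emph{non-simple Parry number}, which means that
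$$
  \mathrm{d}_\beta(1)=t_1\cdots t_m(t_{m+1}\cdots t_{m+p})^\omega,
  \qquad t_{m+1}\cdots t_{m+p}\neq0^p.
$$
We choose $m,p\geq1$ minimal, so that $t_m\neq t_{m+p}$. The gaps between
neighboring $\beta$-integers have the lengths~\cite{Thurston}
\begin{equation}\label{eq:Delta}
  \Delta_a=\sum_{i\geq1}\frac{t_{a+i}}{\beta^i},
  \qquad a\in\A=\{0,1,\ldots,m+p-1\}.
\end{equation}
Coding a gap $\Delta_a$ by the letter $a$ gives the word $\ubeta$. By
Fabre~\cite{Fabre}, it is the fixed point $\lim_{n}\vp^n(0)$ of the
substitution
$$
  \vp(a)=0^{t_{a+1}}\sigma(a),\qquad\text{where}\quad
  \sigma(a)=\begin{cases}
    a+1 & \text{if } a<m+p-1,\\
    m   & \text{if } a=m+p-1.
  \end{cases}
$$
The reader may take this as the definition of $\ubeta$. We abbreviate
$$
  \ub=\ubeta,\qquad U_n=|\vp^n(0)|,\qquad t=\min\{t_m,t_{m+p}\}.
$$
Note that $1=U_0<U_1<\cdots$. The substitution is primitive, because $\vp(0)$
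contains $0$, the word $\vp^{m+p-1}(0)$ contains every letter, and every letter
has an iterated image containing $0$. In particular, $|\vp^n(a)|\to\infty$ for
every letter $a$.

We call the words $\vp(a)$, $a\in\A$, \emph{blocks}. Each block has exactly one
nonzero letter, its last one. We shall use three elementary properties.
\begin{itemize}
\item[(P1)] The factorization $\ub=\vp(u_0)\vp(u_1)\cdots$ is obtained by
cutting $\ub$ after every nonzero letter.

\item[(P2)] If $c\neq d$ are letters, then neither of $\vp^n(c)$, $\vp^n(d)$ is
a prefix of the other. Indeed, the blocks are pairwise distinct since
$t_m\neq t_{m+p}$, so none is a prefix of another. Hence two words that differ
at some position have images that differ at some position.

\item[(P3)] The last letter of $\vp^n(a)$ is $\sigma^n(a)$. For a letter
$b\neq0$, we have $\sigma^n(b)=\sigma^n(0)$ if and only if $p\mid b$ and
$n\geq m$. Indeed, $\sigma^n(b)-\sigma^n(0)\equiv b\pmod p$. For $n\geq m$ both
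letters lie in $\{m,\ldots,m+p-1\}$, while for $n<m$ we have
$\sigma^n(0)=n<\sigma^n(b)$.
\end{itemize}

\section{Maximal powers and windows}\label{sec:windows}

We specify a repetition by the position of one of its periods.

\begin{dfn}
A \emph{window} is an interval of integers $I=[i,j)$ with $0\leq i<j$. Its
\emph{length} is $|I|=j-i$ and its \emph{content} is $\ub[i,j)$. We put
$$
  L(I)=\bigl|\lcs(\ub[0,i),\ub[0,j))\bigr|,\qquad
  R(I)=\bigl|\lcp(\ub[i,\infty),\ub[j,\infty))\bigr|,
$$
and $\spn(I)=L(I)+|I|+R(I)$.
\end{dfn}

The span of $I$ is the length of the largest interval containing $I$ on which
$\ub$ has period $|I|$. Therefore
\begin{equation}\label{eq:ind}
  \ind_q(\ub)=\sup\bigl\{\spn(I)/q \bigm| I\text{ is a window of length }q\bigr\}.
\end{equation}

If $u_i=u_j$, we may \emph{slide} the window $[i,j)$ to $[i+1,j+1)$, and back.
Two windows are \emph{equivalent} if a sequence of slides leads from one to the
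other. Equivalent windows have the same length and the same span.

The \emph{image} of $I=[i,j)$ is the window $\vp(I)=[i',j')$, where
$i'=|\vp(\ub[0,i))|$ and $j'=|\vp(\ub[0,j))|$. If $I$ has content $w$, then
$\vp(I)$ has content $\vp(w)$. Equivalent windows have equivalent images: when
$u_i=u_j$, the same block starts at $i'$ and at $j'$, and $\vp(I)$ can slide
over it.

\begin{dfn}
A window $I=[i,j)$ is \emph{initial} if $L(I)=0$ and
$\lcp(\ub[i,\infty),\ub[j,\infty))=0^s$ for some $s\in\N$.
\end{dfn}

\begin{lem}\label{lem:descent}
Every window is equivalent to $\vp^n(I)$ for some $n\in\N$ and some initial
window $I$.
\end{lem}

\begin{proof}
Take the largest $n$ such that the given window is equivalent to $\vp^n(I)$ for
some window $I$. It exists because $n=0$ is possible and
$|\vp^n(a)|\to\infty$ for every letter $a$. After sliding $I=[i,j)$ to the left
as far as possible, we have $L(I)=0$.

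Suppose that $\lcp(\ub[i,\infty),\ub[j,\infty))$ contains a nonzero letter.
Sliding $I$ to the right just past this letter gives a window both of whose
endpoints follow a nonzero letter. By (P1), such a window is the image of a
window, contrary to the choice of $n$. So the common prefix consists of zeros.
It is finite by (P1).
\end{proof}

\section{Common prefixes and suffixes in $\ubeta$}\label{sec:common}

To use Lemma~\ref{lem:descent}, we need to know how $R$ and $L$ grow under
$\vp$. For $R$, it suffices to add to (P2) the following known consequence of
the Parry condition (cf.~\cite{KP}).

\begin{lem}\label{lem:prefix}
For all $a\in\A$ and $n\in\N$, the word $\vp^n(a)$ without its last letter is a
proper prefix of $\vp^n(0)$. In particular, $|\vp^n(a)|\leq U_n$.
\end{lem}

\begin{proof}
Write $a\preceq b$ if $t_{a+1}t_{a+2}\cdots\preceq t_{b+1}t_{b+2}\cdots$. By the
Parry condition, $a\preceq0$ for all $a$. We show by induction on $n$ that
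$\vp^n(a)$ without its last letter is a proper prefix of $\vp^n(b)$ whenever
$a\preceq b$. This is clear for $n=0$. If $a\preceq b$, then $\vp(b)$ begins
with $0^{t_{a+1}}c$, where $c=0$ if $t_{a+1}<t_{b+1}$ and $c=\sigma(b)$ if
$t_{a+1}=t_{b+1}$. In both cases $\sigma(a)\preceq c$. To pass from $n$ to
$n+1$, apply the hypothesis to $\sigma(a)$ and $c$, and put
$\vp^n(0^{t_{a+1}})$ in front of both words.
\end{proof}

Common suffixes arise only from the blocks $\vp(m-1)=0^{t_m}m$ and
$\vp(m+p-1)=0^{t_{m+p}}m$, since no other two blocks end in the same letter.
Both of them end in $0^tm$. Item $(i)$ below recovers the letter $z$
of~\cite{BKP}.

\begin{lem}\label{lem:z}\leavevmode
\begin{itemize}
\item[(i)] The word $0^tm$ is not a prefix of $\ub$, and it has exactly two
left extensions, namely $0$ and a letter $z\neq0$.
\item[(ii)] If $p\mid z$, then there is a $0$ between any two occurrences of
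$m$ in $\ub$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Let $h\in\{m,m+p\}$ satisfy $t_h=t$. As $t<t_1$, the word $0^tm$ is not a
prefix of $\ub$, and $h\geq2$. Let $g$ be the largest index smaller than $h$
with $t_g\neq0$, and put $z=h-g$. If $h=m+p$, then $t_m>0$ and so $g\geq m$.
Thus $m$ never lies strictly between $g$ and $h$, and a letter $a$ with $g<a<h$
occurs only as the one-letter block $\vp(a-1)$.

The letter $g$ is always preceded by $0$. For $g\neq m$ this holds because
$t_g\neq0$. For $g=m$ we have $t_{m+1}=\cdots=t_{m+p-1}=0$, so both $t_m$ and
$t_{m+p}$ are nonzero. Since $\ub=\vp(\ub)$, induction on $k$ now shows that
$g+k$ is always preceded by $k$, for $0\leq k<z$. In particular, $h-1$ is always
preceded by $z-1$, and hence the block $\vp(h-1)=0^tm$ is always preceded by
$z$. In the other block ending in $m$, the suffix $0^tm$ is preceded by $0$.

$(ii)$ If $t>0$, every $m$ is preceded by $0$. Let $t=0$. Then
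$t_{g+1},\ldots,t_h$ are $z\geq p$ zeros, which excludes $h=m+p$. So $h=m$ and
$z<m$. By $(i)$, every $m$ is then preceded by a letter $a<m$. Induction on $a$
shows that a letter $a<m$ occurs only at the end of an occurrence of
$\vp^a(0)$. This word begins with $0$ and does not contain $m$.
\end{proof}

\begin{dfn}[\cite{BKP}]
Put $z^{(n)}=\e$ for $0\leq n<m$, and for $k\in\N$ put
\begin{equation}\label{eq:zn}
  z^{(k+m)}=\begin{cases}
    z^{(k)}\vp^k(0^tm) & \text{if } p\mid z,\\
    \vp^k(0^tm)        & \text{otherwise.}
  \end{cases}
\end{equation}
\end{dfn}

Thus for $n\geq m$ the word $z^{(n)}$ equals
$\cdots\vp^{n-2m}(0^tm)\,\vp^{n-m}(0^tm)$ if $p\mid z$, with one factor for each
$j\geq1$ such that $n-jm\geq0$. If $p\nmid z$, only the last factor is present.
In both cases $|z^{(n)}|$ is nondecreasing in $n$. The next lemma corresponds to
the description of the left ends of bispecial factors in~\cite{BKP}.

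\begin{lem}\label{lem:suffix}
Let $x,y$ be nonempty prefixes of $\ub$ with different last letters, and let
$S_n=\lcs(\vp^n(x),\vp^n(y))$.
\begin{itemize}
\item[(i)] Suppose that some $S_n$ is nonempty, and let $\tau\geq1$ be the least
such index. Then the last blocks of $\vp^\tau(x)$ and $\vp^\tau(y)$ both end in
$0^tm$, and $S_{\tau+k}=z^{(k+m)}$ for all $k\in\N$.
\item[(ii)] Suppose that the last letters of $x,y$ are $0$ and $b$, in some
order. Then $S_n=z^{(n)}$ for all $n$ if $p\mid b$, and $S_n=\e$ for all $n$
otherwise.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ The last blocks of $\vp^\tau(x)$ and $\vp^\tau(y)$ are images of different
letters and end in the same letter. So they are $0^{t_m}m$ and $0^{t_{m+p}}m$.
By (P1) and Lemma~\ref{lem:z}, we have $\vp^\tau(x)=x'0^tm$ and
$\vp^\tau(y)=y'0^tm$, where $x',y'$ are prefixes of $\ub$ ending in $0$ and $z$,
in some order. Hence
$$
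  S_{\tau+k}=S'_k\,\vp^k(0^tm),\qquad\text{where}\quad
  S'_k=\lcs(\vp^k(x'),\vp^k(y')).
$$
We use induction on $k$, for all pairs $x,y$ at once. If $p\nmid z$ or $k<m$,
then $S'_k=\e$ by (P3). Otherwise, (P3) shows that $S'_m$ is the first nonempty
term of its sequence, and the induction hypothesis for $x',y'$ and $k-m$ gives
$S'_k=z^{(k)}$. In both cases $S_{\tau+k}=z^{(k+m)}$ by~\eqref{eq:zn}.

$(ii)$ By (P3), all $S_n$ are empty if $p\nmid b$, and $(i)$ applies with
$\tau=m$ if $p\mid b$.
\end{proof}

\section{Main theorem}\label{sec:main}

The extremal repetitions are obtained from $z^{(n)}\vp^n(0^{t_1}1)$ by erasing
the last letter. We shall see that they have period $U_n$. The ratio of their
length to this period is
\begin{equation}\label{eq:en}
  e_n=\frac{|z^{(n)}|+U_{n+1}-1}{U_n}
     =t_1+\frac{|z^{(n)}|+|\vp^n(1)|-1}{|\vp^n(0)|}.
\end{equation}

\begin{exa}
For $\mathrm{d}_\beta(1)=32(01)^\omega$, the substitution is $0\mapsto0001$,
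$1\mapsto002$, $2\mapsto3$, $3\mapsto02$, with $m=p=z=2$ and $t=1$. For $n=2$
we get the repetition
$$
  02\,(000100010001002)^3\,00010001
$$
of length $55$ and period $15$, so $e_2=11/3$.
\end{exa}

The following theorem was proved in~\cite{BKP} for $t_1\geq4$, and for $t_1=3$
when $p\nmid z$.

\begin{thm}\label{thm:main}
Let $\beta$ be a non-simple Parry number with $t_1\geq3$, and let $z$ be the
nonzero left extension of $0^tm$. Then
$$
  \E(\ubeta)=\sup_{n\in\N}
  \left\{t_1+\frac{|z^{(n)}|+|\vp^n(1)|-1}{|\vp^n(0)|}\right\}
$$
and
$$
  \E^*(\ubeta)=\begin{cases}
    \beta+\dfrac{t+\Delta_m}{\beta^m-1} & \text{if } p\mid z,\\[3mm]
    \beta+\dfrac{t+\Delta_m}{\beta^m}   & \text{otherwise.}
  \end{cases}
$$
\end{thm}

We derive both formulas from a bound for each individual period.

\begin{pro}\label{pro:period}
Let $t_1\geq3$, $N\in\N$, and $U_N\leq q<U_{N+1}$. Then
$\ind_q(\ubeta)\leq e_N$, and equality holds for $q=U_N$.
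\end{pro}

\section{Proof of the main theorem}\label{sec:proof}

In this section we prove Proposition~\ref{pro:period}.

\subsection{The lower bound}

Since $00$ is a factor of $\ub$, so is $\vp^p(00)$. The word $\vp^p(0)$ ends in
the letter $p$ and begins with $0^{t_1}1$. Hence $\ub$ has a prefix
$x0^{t_1}1$, where $x$ ends in $p$. Consider the windows $I=[|x|,|x|+1)$ and
$J=\vp^N(I)$. Then $|J|=U_N$, and $L(J)=|z^{(N)}|$ by
Lemma~\ref{lem:suffix}$(ii)$ applied to $x$ and $x0$.

From the left endpoint of $J$ on, $\ub$ reads
$\vp^{N+1}(0)=\vp^N(0)^{t_1}\vp^N(1)$. By Lemma~\ref{lem:prefix}, this word
without its last letter has period $U_N$. Therefore
$\spn(J)\geq|z^{(N)}|+U_{N+1}-1$, and $\ind_{U_N}(\ub)\geq e_N$.

\subsection{The upper bound}

By~\eqref{eq:ind} and Lemma~\ref{lem:descent}, it suffices to prove that
$\spn(J)\leq e_Nq$ whenever $J=\vp^n(I)$ has length $q$ and $I=[i,j)$ is
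initial. Let $w$ be the content of $I$, so that $q=|\vp^n(w)|$.

Since $I$ is initial, $\ub[i,\infty)$ begins with $0^sc$ and $\ub[j,\infty)$
begins with $0^sd$, for some $s\in\N$ and letters $c\neq d$. By (P2),
\begin{equation}\label{eq:R}
  R(J)<\min\bigl\{|\vp^n(0^sc)|,\ |\vp^n(0^sd)|\bigr\}.
\end{equation}
Further, $L(J)=|\lcs(\vp^n(x),\vp^n(y))|$, where $x=\ub[0,i)$ and $y=xw$. If $x$
is empty, then $L(J)=0$. Otherwise $x$ and $y$ end in different letters, and
Lemma~\ref{lem:suffix} applies to them. We distinguish two types of initial
windows.

\paragraph{Type $(I)$: $w$ consists of zeros.}
The word $0^sc$ is a prefix of $w0^s$, so $c=0$ and $d\neq0$. By (P1), the
factor $w0^sd$ is a suffix of a block $\vp(a)$. Now \eqref{eq:R} and
Lemma~\ref{lem:prefix} give
$$
  U_n\leq q\leq q+R(J)<|\vp^n(w0^sd)|\leq|\vp^{n+1}(a)|\leq U_{n+1}.
$$
In particular, $n=N$. As $y$ ends in $0$, Lemma~\ref{lem:suffix}$(ii)$ gives
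$L(J)\leq|z^{(N)}|$. Thus
$$
  \spn(J)\leq|z^{(N)}|+U_{N+1}-1=e_NU_N\leq e_Nq.
$$

\paragraph{Type $(II)$: $w$ contains a nonzero letter.}
Then $w$ is not a prefix of $0^s$, so $0^sc$ is a prefix of $w$, and
\eqref{eq:R} gives $R(J)<q$. We claim that
\begin{equation}\label{eq:L}
  L(J)\leq|z^{(N)}|+q.
\end{equation}
We may assume that $L(J)>0$. With $\tau$ from Lemma~\ref{lem:suffix}$(i)$, we
have $n=\tau+k$ for some $k\in\N$, and $L(J)=|z^{(k+m)}|$. The word
$w'=\vp^\tau(w)$ ends in the last block of $\vp^\tau(y)$, and hence in $0^tm$.
Therefore
$$
  |\vp^k(0^tm)|\leq|\vp^k(w')|=q.
$$
By~\eqref{eq:zn}, this proves~\eqref{eq:L} if $p\nmid z$. Let $p\mid z$. Since
$\vp^\tau(x)$ also ends in $m$, the word $mw'$ is a factor that begins and ends
in $m$. By Lemma~\ref{lem:z}$(ii)$, $w'$ contains $0$. Hence
$U_k\leq|\vp^k(w')|=q<U_{N+1}$, so $k\leq N$ and
$$
  L(J)=|z^{(k)}|+|\vp^k(0^tm)|\leq|z^{(N)}|+q.
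$$
This proves~\eqref{eq:L}. Using $q\geq U_N$ and $t_1\geq3$, we conclude that
$$
  \frac{\spn(J)}{q}<3+\frac{|z^{(N)}|}{q}
  \leq t_1+\frac{|z^{(N)}|}{U_N}\leq e_N.
$$

\medskip
Proposition~\ref{pro:period} is proved. Every integer $q\geq1$ lies in exactly
one interval $[U_N,U_{N+1})$, so \eqref{eq:E} yields
\begin{equation}\label{eq:both}
  \E(\ubeta)=\sup_{n\in\N}e_n
  \qquad\text{and}\qquad
  \E^*(\ubeta)=\limsup_{n\to\infty}e_n.
\end{equation}
The first equality is the first formula of Theorem~\ref{thm:main}.

\section{The ultimate critical exponent}\label{sec:ultimate}

It remains to find the limit of $e_n$. We use the Perron--Frobenius
theorem~\cite[Chapter~1]{Seneta} in the following form. If $M$ is a primitive
nonnegative matrix and $M\vec y=\beta\vec y$ for a positive vector $\vec y$,
then $\beta^{-n}M^n\vec 1\to C\vec y$ for some $C>0$, where $\vec 1$ is the
all-ones vector.

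Let $M_{a,b}$ be the number of occurrences of $b$ in $\vp(a)$. Then
$|\vp^n(a)|$ is the entry of $M^n\vec 1$ indexed by $a$. By~\eqref{eq:Delta}, we
have $\Delta_0=1$ and $t_{a+1}\Delta_0+\Delta_{\sigma(a)}=\beta\Delta_a$, so we
may take $\vec y=(\Delta_a)_{a\in\A}$. Consequently,
$$
  \frac{U_n}{\beta^n}\to C
  \qquad\text{and}\qquad
  \gamma_n:=\frac{|\vp^n(0^tm)|}{\beta^n}\to C(t+\Delta_m).
$$
Put $\gamma_n=0$ for $n<0$. By~\eqref{eq:zn},
$$
  \frac{|z^{(n)}|}{\beta^n}=\sum_j\beta^{-jm}\gamma_{n-jm},
$$
where the sum runs over all $j\geq1$ if $p\mid z$, and consists of the term
$j=1$ otherwise. The sequence $(\gamma_n)$ is bounded, so we may pass to the
limit term by term. From~\eqref{eq:en} we obtain
$$
  \lim_{n\to\infty}e_n=\beta+(t+\Delta_m)\sum_j\beta^{-jm}.
$$
The last sum equals $1/(\beta^m-1)$ if $p\mid z$, and $1/\beta^m$ otherwise.
Together with~\eqref{eq:both}, this completes the proof of
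Theorem~\ref{thm:main}. \qed

\section{Comments}

\begin{itemize}
\item Lemmas~\ref{lem:prefix}, \ref{lem:z}$(i)$, and~\ref{lem:suffix} have
counterparts in~\cite{KP,BKP}, and our two types of windows are modeled on the
two types of bispecial factors in~\cite{BKP}. Lemma~\ref{lem:descent} and the
two estimates in Section~\ref{sec:proof} replace the remaining steps of that
paper: the reduction of bispecial factors to their generators, the
classification of the return words of $z^{(n)}$, the determination of shortest
periods, and the index bounds for the individual types of return words.

\item For $p\mid z$, the repetitions of type $(II)$ are bounded in~\cite{BKP} by
the constant $4$, which leads to the assumption $t_1\geq4$.
Inequality~\eqref{eq:L} compares them instead with the extremal repetition of
period $U_N$. This is why the case $t_1=3$, $p\mid z$ needs no separate
treatment.

\item The assumption $t_1\geq3$ cannot be weakened to $t_1\geq2$, as the example
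$\mathrm{d}_\beta(1)=21(1200)^\omega$ from~\cite{BKP} shows. There $m=z=2$,
$p=4$, $t=0$, and
$$
  \vp^2(0)=00100102,\qquad \vp^2(1)=00103,\qquad \vp^2(4)=2.
$$
The factor $\vp^2(040)$ contains $220$. By Lemma~\ref{lem:prefix}, $\vp^n(220)$
begins with all but the last letter of $\vp^n(2)^3$, so
$\E(\ubeta)\geq\E^*(\ubeta)\geq3$. On the other hand, $e_0=2$, $e_1=7/3$, and
for $n\geq2$ the same lemma gives
$$
  |z^{(n)}|+|\vp^n(1)|=|\vp^{n-2}(200103)|\leq U_n-U_{n-2}\leq\tfrac78U_n.
$$
Thus $e_n\leq23/8$ for all $n$, and both formulas fail for this $\beta$.
\end{itemize}

\end{document}
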